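\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\qp}{\slashed q_\perp}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Light-cone sum rules for the semi-leptonic decay
$\Lambda_c\rightarrow\Lambda\ell^+\nu$ to all orders in $\beta_0\alpha_s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light-cone sum rules for heavy baryon decays with light-baryon distribution
amplitudes have so far been used at tree level. We calculate their twist-3
coefficient function, including the complete $O(\alpha_s)$ term and all terms
$\alpha_s^L\beta_0^{L-1}$, with exact dependence on the heavy quark mass and on
$q^2$. The result holds for any three-quark interpolating current and any weak
current without derivatives, and factorization is shown at each of these orders.
Explicit $\Lambda_c\to\Lambda$ sum rules are given for the Chernyak-Zhitnitsky-type
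(CZ-type) and Ioffe-type currents. For the lowest moment of the CZ-type correlation
function at $q^2=0$ the first three corrections are $-9\%$, $-18\%$ and $-8\%$, so
that one loop gives only a small part of the effect. The corrections also remove the
tree-level equality $f_2=g_2$, with the sign found in lattice QCD.
\end{abstract}
\maketitle

\section{Introduction}

The decay $\Lambda_c\to\Lambda\ell^+\nu$ is the best measured semi-leptonic
transition of a heavy baryon into a light one. Its branching ratio in the electron
mode is $(3.56\pm0.11\pm0.07)\%$ \cite{BES}, and lattice QCD gives
$(3.80\pm0.19\pm0.11)\%$ \cite{Meinel}. It is therefore a good test of the methods
needed for $\Lambda_b$ decays at large recoil.

One such method is the light-cone sum rule (LCSR) \cite{BBK}, in which a correlation
function is expanded in the distribution amplitudes (DAs) of a hadron. Following
Ref.~\cite{HW}, Liu, Huang and Wang \cite{LHW} derived the $\Lambda_c\to\Lambda$ sum
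rules with $\Lambda$ DAs up to twist 6. They found branching ratios of $3.0\%$ with
the CZ-type current and $2.0\%$ with the Ioffe-type current. Khodjamirian, Klein,
Mannel and Wang \cite{KKMW} later showed how to remove the negative-parity partner of
the heavy baryon. All these calculations are at tree level. So is the recent
$\Lambda_b\to\Lambda$ analysis of Mahmoudi and Mishra \cite{MM}, who assign an error
of $50\%$ to each form factor because the radiative corrections are unknown.

One-loop corrections are known in related problems: the nucleon form factors with
massless quarks \cite{nucleon}, the $B\to\pi$ form factors \cite{Bpi,DKMMO}, and the
sum rules built on DAs of a static heavy baryon \cite{static}. The last of these use a
different correlation function and an expansion in the inverse heavy quark mass.

In this paper we calculate the missing corrections at twist 3. We obtain the full
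one-loop term and, at every higher order, the term with the highest power of the
number of light flavors $n_f$. As usual \cite{BG,BB}, that term is written through
$\beta_0=11-2n_f/3$. The spinor indices are left open, so one formula covers all the
currents of Refs.~\cite{LHW,KKMW,MM}. The advance concerns the QCD side of the sum
rules. We do not obtain a width that competes in precision with the lattice value.

Section~\ref{sec2} specifies the DAs and the renormalization scheme. In
Sec.~\ref{sec3} we derive the coefficient function and the sum rules for the two
currents. Section~\ref{sec4} contains the numerical analysis and the conclusion.

\section{The $\Lambda$ baryon Distribution Amplitudes}\label{sec2}

Let $P$ and $M$ be the momentum and mass of the $\Lambda$, and let $P'=P-q$. We choose
a light-like vector $z$ with $z\cdot q=0$ and $z\cdot P=1$, and put $p=P-M^2z/2$ and
$\xi=\frac12\slashed p\slashed z\Lambda(P)$. Components orthogonal to $p$ and $z$ carry
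the label $\perp$, so that $q_\perp^2=q^2$. Invariant amplitudes are continued
analytically to $q^2>0$. A bar means $\bar x=1-x$.

At twist 3 the baryon consists of three quarks with momenta $p_i=x_ip$ and spinors
$\xi_i$ of definite helicity, with $\slashed p\,\xi_i=0$ \cite{COZ,BDKM}:
\begin{equation}
\langle0|\epsilon_{ijk}u^i_\alpha(a_1z)d^j_\beta(a_2z)s^k_\gamma(a_3z)|\Lambda^\uparrow\rangle
=\int\mathcal Dx\,e^{-i\sum a_ix_i}\sum_{h}\Phi_h(x)\,
\xi_{1\alpha}\xi_{2\beta}\xi_{3\gamma}.
\end{equation}
Here $\mathcal Dx=dx_1dx_2dx_3\,\delta(1-\sum x_i)$, and $h$ runs over
$\uparrow\downarrow\uparrow$, $\downarrow\uparrow\uparrow$ and
$\uparrow\uparrow\downarrow$. By isospin the first two amplitudes are proportional to
$f_\Lambda\varphi(x_1,x_2,x_3)$ and $f_\Lambda\varphi(x_2,x_1,x_3)$, where
\begin{equation}
\int\mathcal Dx\,\varphi=1,\qquad
\langle0|\epsilon_{ijk}(u^iC\gamma_5\slashed zd^j)\slashed zs^k|\Lambda\rangle
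=f_\Lambda\slashed z\Lambda(P).
\end{equation}
The part of $f_\Lambda\varphi$ symmetric in $x_1,x_2$ is the function $A_1$ of
Ref.~\cite{LHW}. We keep $\varphi$ arbitrary, so that lattice determinations
\cite{LPC} can be inserted.

We work in $d=4-2\epsilon$ dimensions and renormalize three-quark operators in the
$\overline{\rm MS}$ scheme of Kr\"ankl and Manashov \cite{KM}. Poles are subtracted in
a basis of antisymmetrized $\gamma$ matrices with open indices, and four-dimensional
identities are used only afterwards. The one structure that we need acts on a pair of
quarks:
\begin{equation}
\Omega_{ij}=\gamma^\rho\gamma^\mu\otimes\gamma_\rho\gamma_\mu
=d-\sigma^{\rho\mu}\otimes\sigma_{\rho\mu}\;\longrightarrow\;\omega-2\epsilon .
\label{Omega}
\end{equation}
The four-dimensional eigenvalue is $\omega=4$ for opposite chiralities. For equal
chiralities it is $\omega=0$ for spin 1 and $\omega=16$ for spin 0. On
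$\xi_i\otimes\xi_j$ one has $\omega=4\delta$, where $\delta=1$ for opposite and
$\delta=0$ for equal helicities.

\section{$\Lambda_c\rightarrow\Lambda\ell^+\nu$ form factors beyond tree level}
\label{sec3}

\subsection{The coefficient function for arbitrary currents}

Consider the correlation function
\begin{equation}
T_{\alpha\beta\gamma}=i\int d^4x\,e^{iq\cdot x}\langle0|T\{
\epsilon_{ijk}u^i_\alpha(0)d^j_\beta(0)c^k_\gamma(0)\;\bar c(x)\Gamma s(x)\}|\Lambda(P)\rangle ,
\label{corr}
\end{equation}
where $\Gamma$ is an antisymmetrized product of $\gamma$ matrices. An additional
anticommuting $\gamma_5$ simply acts on $\xi_3$. The twist-3 part of (\ref{corr}) is
$\int\mathcal Dx\sum_h\Phi_h\,\mathcal C\,\xi_1\otimes\xi_2\otimes\xi_3$. In the
coefficient function $\mathcal C$ we neglect $M$ and the light quark masses, and we
take $P'^2,q^2<m^2$, with $m$ the $\overline{\rm MS}$ charm mass. At tree level
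\begin{equation}
\mathcal C^{(0)}=1\otimes1\otimes G(k)\Gamma,\qquad
G(k)=\frac{\slashed k+m}{m^2-k^2},\qquad k=p_3-q .
\end{equation}

The terms $\alpha_s^Ln_f^{L-1}$ come from one-gluon diagrams with $L-1$ light quark
loops inserted in the gluon line. Up to a factor restored below, the insertions turn
$1/(-l^2)$ into $1/(-l^2)^{1+\nu}$, where
\begin{equation}
\nu=u-\epsilon,\qquad u=L\epsilon .
\end{equation}
We treat $u$ and $\epsilon$ as independent variables.

The light quark self-energies and the exchange between the two spectators are
scaleless and vanish. Four types of diagram remain: the charm self-energy $S$, the
weak vertex correction $V$, the exchange $U_i$ between spectator $i=1,2$ and the charm
quark, and the box $B_i$ between spectator $i$ and the strange quark. The color factor
is $C_F=4/3$ for the first two and $-C_F/2$ for the others. The coefficient of
$g_0^2/(4\pi)^{d/2}$ is therefore
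\begin{align}
\mathcal A(\epsilon,u)&=\frac{C_F}2\sum_{i=1,2}(-S-V+U_i+B_i)\nonumber\\
&=\frac{C_F}2\sum_{i=1,2}\int\frac{[dl]}{(-l^2)^{1+\nu}}
\Big\{[G_0(p_i-l)\gamma^\mu]_i-[G(k)\gamma^\mu]_3\Big\}
\Big[G(k+l)\big(\gamma_\mu G(k)\Gamma+\Gamma G_0(p_3+l)\gamma_\mu\big)\Big]_3 .
\label{loop}
\end{align}
Here $[dl]=d^dl/(i\pi^{d/2})$, $G_0$ is $G$ at $m=0$, and the subscripts label the
quark lines. Contracting the last bracket with $l^\mu$ and using
$\slashed p_3\xi_3=0$ gives $-G(k)\Gamma$, after which the integral is scaleless. Hence
$\mathcal A$ does not depend on the gauge parameter.

Since $p_i\cdot p_j=0$, the massless denominators combine into a single one, as in the
light-ray technique of Ref.~\cite{BalBr}. For the box,
\begin{equation}
\frac1{(-l^2)^{1+\nu}(l-p_i)^2(l+p_3)^2}=\frac{\Gamma(3+\nu)}{\Gamma(1+\nu)}
\int\frac{d\alpha\,d\beta\,(1-\alpha-\beta)^\nu}{[-(l-\alpha p_i+\beta p_3)^2]^{3+\nu}},
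\end{equation}
with $\alpha,\beta\ge0$ and $\alpha+\beta\le1$. For $U_i$ only $\alpha$ is needed and
$\beta=0$. For $V$ we have $\alpha=0$, and for $S$ both vanish. After the shift of $l$,
the spectator, strange and charm lines carry $r_i-l$, $r_3+l$ and $K+l$, with
\begin{equation}
r_i=\bar\alpha p_i+\beta p_3,\qquad r_3=\alpha p_i+\bar\beta p_3,\qquad K=r_3-q .
\end{equation}
The numerator $\mathcal N(l)$ is at most cubic. One more Feynman parameter gives
\begin{equation}
\frac{\Gamma(n+1+\nu)}{\Gamma(1+\nu)}\int
\frac{[dl]\;\mathcal N(l)}{(-l^2)^{n+1+\nu}[m^2-(K+l)^2]}
=\av{\mathcal N(-\bar tK)}_n-\frac14\av{t\,(\partial_l^2\mathcal N)(-\bar tK)}_{n-1},
\label{basic}
\end{equation}
where
\begin{equation}
\av{f}_n=\frac{\Gamma(u+n)}{\Gamma(1+\nu)}\int_0^1
\frac{dt\;t^{n+\nu}f(t)}{[\bar t\,(m^2-tK^2)]^{u+n}} .
\label{bracket}
\end{equation}
These integrals are defined by continuation in $u$. By Euler's formula,
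\begin{equation}
\av{t^j\bar t^{\,c}}_n=\frac{\Gamma(u+n)\Gamma(n+j+1+\nu)\Gamma(c+1-n-u)}
{\Gamma(1+\nu)\Gamma(j+c+2-\epsilon)\,m^{2u+2n}}\;
{}_2F_1\Big(u+n,\,n+j+1+\nu;\,j+c+2-\epsilon;\,\frac{K^2}{m^2}\Big).
\label{hyp}
\end{equation}
Put $R_i=r_i+\bar tK$, $R_3=r_3-\bar tK$ and $H=t\slashed K+m$. Applying
(\ref{basic}) to (\ref{loop}), we obtain our central result:
\begin{subequations}\label{master}
\begin{align}
S&=G(k)\av{\gamma^\mu H\gamma_\mu}_0\,G(k)\Gamma,\\
V&=\int_0^1d\beta\,\bar\beta^\nu\,G(k)\gamma^\mu\Big[\av{H\Gamma\slashed R_3}_1
-\tfrac12\av t_0\gamma^\rho\Gamma\gamma_\rho\Big]\gamma_\mu,\\
U_i&=\int_0^1d\alpha\,\bar\alpha^\nu\Big[\av{\slashed R_i\gamma^\mu\otimes H\gamma_\mu}_1
+\tfrac12\av t_0\,\Omega_{i3}\Big]\big(1\otimes G(k)\Gamma\big),\\
B_i&=\int d\alpha\,d\beta\,(1-\alpha-\beta)^\nu\Big[\av{\slashed R_i\otimes H\Gamma\slashed R_3}_2
\nonumber\\
&\qquad+\tfrac12\big\langle t\,(\gamma^\rho\otimes H\Gamma\gamma_\rho
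+\gamma^\rho\otimes\gamma_\rho\Gamma\slashed R_3
-\slashed R_i\otimes\gamma^\rho\Gamma\gamma_\rho)\big\rangle_1\Big]
(\gamma^\mu\otimes\gamma_\mu).
\end{align}
\end{subequations}
The first factor of each tensor product acts on spectator $i$. In $B_i$ one may drop
$r_i$ and $r_3$ from $R_i$ and $R_3$, because
$\slashed p\gamma^\mu\xi_i\otimes\gamma_\mu\xi_3=2\xi_i\otimes\slashed p\,\xi_3=0$, and
likewise with the lines interchanged. The $n=2$ term is then proportional to
$\bar t^{\,2}$.

\subsection{Factorization and summation of the series}

Let $a=\alpha_s(\mu)/4\pi$ and $b=\beta_0a$. With the quark loop factors restored and
the coupling renormalized, the bare coefficient function is
\begin{equation}
\mathcal C^{(0)}+\frac1{\beta_0}\sum_{L\ge1}\frac{F(\epsilon,L\epsilon)}L
\Big(\frac b{\epsilon+b}\Big)^L,\qquad
F(\epsilon,u)=u\,e^{\gamma_E\epsilon}\mu^{2u}\,\Theta(\epsilon)^{u/\epsilon-1}\mathcal A(\epsilon,u),
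\end{equation}
where $\Theta(\epsilon)=6e^{\gamma_E\epsilon}\Gamma(1+\epsilon)\Gamma^2(2-\epsilon)/
\Gamma(4-2\epsilon)=1+\frac53\epsilon+\dots$.

We use the following standard result \cite{PMP,BG}. If $F$ is regular at the origin,
the poles of this series are fixed by $F(\epsilon,0)$ alone and correspond to the
anomalous dimension $-2aF(-b,0)$. After their minimal subtraction one has, as a power
series in $b$,
\begin{equation}
\mathcal C=\mathcal C^{(0)}
+\frac1{\beta_0}\int_{-b}^0d\epsilon\,\frac{F(\epsilon,0)-F(0,0)}\epsilon
+\frac1{\beta_0}\int_0^\infty du\,e^{-u/b}\,\frac{F(0,u)-F(0,0)}u ,
\label{ren}
\end{equation}
with $F(0,u)=u(\mu^2e^{5/3})^u\mathcal A(0,u)$. It remains to show that $F$ is regular
and that $F(\epsilon,0)$ contains only the known counterterms.

For $P'^2,q^2<m^2$ the factor $m^2-tK^2$ is bounded away from zero. Near the origin
the only singularities of (\ref{bracket}) are thus the simple poles
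\begin{equation}
\av f_0\to\frac1{u\,\Gamma(1-\epsilon)}\int_0^1dt\,t^{-\epsilon}f(t),\qquad
\av f_1\to-\frac1{u\,\Gamma(1-\epsilon)}\,\frac{f(1)}{m^2-K^2},
\label{poles}
\end{equation}
which are ultraviolet and collinear, respectively. The bracket
$\av{\bar t^{\,2}f}_2$ is finite. Hence $F$ is regular.

Insert (\ref{poles}) into (\ref{master}), and use $\partial_mG=-G^2$ and
$G(K)(\slashed K-\slashed k)G(k)=G(K)-G(k)$. Define $h_\Gamma$ by
$\gamma^\rho\Gamma\gamma_\rho=h_\Gamma\Gamma$, and
\begin{equation}
w=\frac1{(1-\epsilon)(2-\epsilon)},\qquad
E(\epsilon)=\frac{e^{\gamma_E\epsilon}}{\Theta(\epsilon)\Gamma(1-\epsilon)}
=1-\frac53\epsilon-\frac13\epsilon^2+\Big(2\zeta_3-\frac13\Big)\epsilon^3+\dots
\end{equation}
The result is
\begin{equation}
F(\epsilon,0)=C_FE(\epsilon)\Big\{2(3-2\epsilon)w\,m\partial_m
+w\big[\tfrac12h_\Gamma^2-2\bar\epsilon^{\,2}\big]
+\frac w2\sum_{i<j}\big[\tfrac12\Omega_{ij}-2\bar\epsilon^{\,2}\big]
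+\frac12\sum_{i<j}\mathbb H_{ij}\Big\}\,\mathcal C^{(0)},
\label{residue}
\end{equation}
where
\begin{align}
\mathbb H_{ij}f(x_i,x_j)={}&2\int_0^1\frac{d\alpha}\alpha\,\bar\alpha^{1-\epsilon}
\big[2f(x_i,x_j)-f(\bar\alpha x_i,x_j+\alpha x_i)-f(x_i+\alpha x_j,\bar\alpha x_j)\big]
\nonumber\\
&-\frac12\int d\alpha\,d\beta\,(1-\alpha-\beta)^{-\epsilon}
f(\bar\alpha x_i+\beta x_j,\alpha x_i+\bar\beta x_j)\,\Omega_{ij}
+2\bar\epsilon^{\,2}w\,f(x_i,x_j).
\label{kernel}
\end{align}
The pair $(1,2)$ and the constants $2\bar\epsilon^{\,2}w$ cancel between the two sums in
(\ref{residue}). They have been included to complete each counterterm.

The first three terms of (\ref{residue}) renormalize the charm mass, the weak current
and the local three-quark current. The last term comes from $l\to0$, where the charm
propagator acts only as a test function of the shifted momentum fractions. It is
therefore the collinear pole of the quark matrix element of the light-ray operator,
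external self-energies included. That matrix element is scaleless, so this pole is
minus its ultraviolet pole, and it is absorbed by the renormalization of the DA. The
kernel (\ref{kernel}) depends neither on the currents nor on $m$ and $q$. This
establishes factorization at every order $\alpha_s^L\beta_0^{L-1}$.

At $\epsilon=0$, Eq.~(\ref{kernel}) is the known one-loop kernel \cite{BDKM}. Its
mesonic counterpart at large $n_f$ was found in Ref.~\cite{chain}. The third term of
(\ref{residue}) gives, for $\sum\omega=0$, $8$ and $24$, the anomalous dimensions
\begin{equation}
4a\big(1+\tfrac53b+\dots\big),\qquad \tfrac43a\big(1+\tfrac{14}3b+\dots\big),\qquad
-4a\big(1-\tfrac43b+\dots\big).
\end{equation}
They agree with the one-loop terms and the two-loop $\beta_0$ terms in Eq.~(35) of
Ref.~\cite{KM}.

Equations (\ref{master}), (\ref{ren}) and (\ref{residue}) determine the renormalized
coefficient function. By (\ref{hyp}), the only singularities of $F(0,u)$ at $u>0$ are
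simple poles at the integers. In particular there is no renormalon at $u=1/2$.

\subsection{LCSR with CZ-type current}

From now on $\Gamma=\slashed z(1-\gamma_5)$, which gives the four form factors needed
for massless leptons. We write $M_c$ for the $\Lambda_c$ mass and use the convention
of Ref.~\cite{LHW},
\begin{equation}
\langle\Lambda_c(P')|\bar c\slashed z(1-\gamma_5)s|\Lambda(P)\rangle
=\bar\Lambda_c\,\slashed z\Big[f_1+\frac{f_2}{M_c}\qp
-\Big(g_1-\frac{g_2}{M_c}\qp\Big)\gamma_5\Big]\xi .
\label{ff}
\end{equation}
Both currents considered below contain $u$ and $d$ with opposite chiralities. The
configuration $\uparrow\uparrow\downarrow$ thus drops out, and the other two
contribute equally. It suffices to use $\varphi$, with $\delta=0$ for $i=1$ and
$\delta=1$ for $i=2$.

Since $F(\epsilon,0)$ is already known, only $\mathcal A(0,u)$ is required, and the
algebra is four-dimensional. We abbreviate
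\begin{gather}
X=x_i+x_3,\qquad y=\alpha x_i+\bar\beta x_3,\qquad\kappa=\tfrac12(P'^2-q^2),\qquad
K=yp+\kappa z-q_\perp,\nonumber\\
D=m^2-k^2,\qquad\sigma=8m^2-2t(k^2+m^2).
\end{gather}
The following identities serve for both currents:
\begin{align}
(\slashed k+m)(4m-2t\slashed k)(\slashed k+m)&=\sigma\slashed k+4m(m^2+\bar tk^2),\nonumber\\
\chi\equiv(\slashed k+m)\slashed z\xi_3&=2x_3\xi_3+\slashed z(m+\qp)\xi_3,\nonumber\\
\gamma^\mu H\slashed z\slashed R_3\gamma_\mu\xi_3&=4ty(m+t\qp)\xi_3-2t\bar tq^2\slashed z\xi_3 .
\label{ids}
\end{align}

The CZ-type current is $\epsilon_{ijk}(u^iC\gamma_5\slashed zd^j)\slashed zc^k$, with
coupling $f_{\Lambda_c}\slashed z\Lambda_c$. It multiplies each quark line by
$\slashed z$ from the left, and $S$ and $V$ follow at once from (\ref{ids}). For the
other diagrams we use, for any vector $v$,
\begin{equation}
\slashed z\slashed v\gamma^\mu\xi_i
=\slashed z\,[2(v\cdot z)p^\mu+\slashed v_\perp\gamma_\perp^\mu]\,\xi_i .
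\end{equation}
A product of two transverse $\gamma$ matrices is diagonal in helicity, so
$\qp\gamma_\perp^\mu\xi_i=\eta^\mu\xi_i$ defines a vector $\eta$. It obeys
$\slashed\eta\xi_3=2\delta\qp\xi_3$ and $\slashed\eta\qp\xi_3=2(1-\delta)q^2\xi_3$. In
$U_i$ the spectator line then supplies $2(X-ty)p^\mu-\bar t\eta^\mu$, and the charm
line gives
\begin{equation}
\slashed zH\slashed p\chi=2\slashed z(m-t\qp)(m+\qp)\xi_3,\qquad
\slashed zH\slashed\eta\chi=2\slashed z\,[x_3(m-t\qp)\slashed\eta-ty\,\slashed\eta(m+\qp)]\,\xi_3 .
\end{equation}
The box numerator reduces to
$\mathcal N(l)=-4\delta\,(y+z\cdot l)\,l_\perp^2\,\slashed z\xi_3$, to which
(\ref{basic}) applies.

The correlation function takes the form
\begin{equation}
T_{\rm CZ}=2f_\Lambda\slashed z\,[\Pi_1+m\Pi_2\qp](1-\gamma_5)\xi,\qquad
\Pi_r=\int\mathcal Dx\,\varphi\,\mathcal C_r .
\end{equation}
Each $\mathcal C_r$ is given by (\ref{ren}), with $\mathcal C_r^{(0)}=\tau/D$ and
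\begin{align}
\mathcal A_r(0,u)=\frac{C_F}2\sum_{i=1,2}\Big\{&-\frac{\av{n_S}_0}{D^2}
-\frac1D\int_0^1d\beta\,\bar\beta^u\big[\av{n_V}_1-2\tau\av t_0\big]
+\frac1D\int_0^1d\alpha\,\bar\alpha^u\big[\av{n_U}_1+\tfrac12\omega\tau\av t_0\big]
\nonumber\\
&+\delta\int d\alpha\,d\beta\,(1-\alpha-\beta)^u
\big[\av{t\,n_B}_1+q^2\av{\bar t^{\,2}n_B'}_2\big]\Big\}.
\label{inv}
\end{align}
The coefficients are listed in Table~\ref{tabCZ}. In (\ref{residue}) the matrix
$\Omega_{i3}$ to the left of $\mathcal C^{(0)}$ equals $\omega-2\epsilon$ with $\omega$
from the table, and the one to the right equals $4\delta-2\epsilon$.

\begin{table}[htb]
\begin{tabular}{|c|c|c|}\hline
&$\Pi_1$&$\Pi_2$\\\hline
$\tau$&$x_3$&$0$\\
$\omega$&$4\delta$&--\\
$n_S$&$x_3\sigma$&$0$\\
$n_V$&$2t[y(m^2-tq^2)-\bar tx_3q^2]$&$-2t\bar ty$\\
$n_U\ (\delta=0)$&$2(X-ty)(m^2-tq^2)+2t\bar tyq^2$&$2\bar t(X-ty)$\\
$n_U\ (\delta=1)$&$2(X-ty)(m^2-tq^2)+2t\bar tx_3q^2$&$2\bar tx_i$\\
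$n_B$&$2ty$&$0$\\
$n_B'$&$-2ty$&$0$\\\hline
\end{tabular}
\caption{Coefficients in Eq.~(\ref{inv}) for the CZ-type current.}\label{tabCZ}
\end{table}

We make the usual assumption of quark-hadron duality above a threshold $s_0$ and define
\begin{equation}
\mathcal B[\Pi]=\frac1\pi\int_{m^2}^{s_0}ds\,e^{(M_c^2-s)/M_B^2}\,{\rm Im}\,\Pi(s+i0,q^2).
\end{equation}
Let $\Delta\Pi_r$ be $\Pi_r$ minus its tree-level value. Matching to the $\Lambda_c$
pole gives the terms to be added to the tree-level sum rules:
\begin{equation}
f_{\Lambda_c}\Delta f_1=f_{\Lambda_c}\Delta g_1=f_\Lambda\mathcal B[\Delta\Pi_1],\qquad
f_{\Lambda_c}\Delta f_2=-f_{\Lambda_c}\Delta g_2=f_\Lambda\,mM_c\,\mathcal B[\Pi_2].
\label{srCZ}
\end{equation}
At tree level $f_1=g_1$ and $f_2=g_2$ hold through twist 6 \cite{LHW}. The twist-3
corrections preserve the first equality and break the second. Thus $\Pi_2$ gives the
first nonzero term of $f_2-g_2$.

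\subsection{LCSR with Ioffe-type current}

The Ioffe-type current of Ref.~\cite{LHW} is
$\epsilon_{ijk}(u^iC\gamma_5\gamma_\lambda d^j)\gamma^\lambda c^k$, with coupling
$\lambda_{1c}M_c\Lambda_c$. It is called axial-vector in Refs.~\cite{KKMW,MM}.

Let $\mathcal P$ project on the chirality of the spectator that emits the gluon, and
let $Y$ be the even string of $\gamma$ matrices on its line. The diquark factor is
proportional to ${\rm Tr}[\gamma_\lambda Y\mathcal P\slashed p]$. By the Chisholm
identity the current acts as
\begin{equation}
Y\otimes Z\;\longrightarrow\;\big[\mathcal P\,Y\slashed p+(1-\mathcal P)\,\slashed p\,Y^R\big]Z,
\label{rule}
\end{equation}
where $Y^R$ is the reversed string. For the tree term, $S$ and $V$, this is
multiplication by $\slashed p$. The first term of $U_i$ becomes
\begin{equation}
\mathcal P\slashed R_i(4t\kappa-2m\slashed p)\chi
+(1-\mathcal P)\,\slashed p\,(4t\,R_i\cdot K-2m\bar t\slashed K)\chi,
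\end{equation}
with $R_i\cdot K=(X-y)\kappa+\bar tK^2$. It is evaluated by means of
\begin{gather}
\slashed p\chi=2(m+\qp)\xi_3,\qquad
\slashed p\slashed K\chi=2(k^2+m\qp)\xi_3,\qquad
\slashed K\slashed p\chi=2(\kappa\slashed z-\qp)(m+\qp)\xi_3,\nonumber\\
\slashed K\chi=[2ym+2(y-x_3)\qp+\slashed z(k^2+m\qp)]\,\xi_3 .
\end{gather}
The projector $\mathcal P$ selects the terms odd in $m$ if $\delta=0$, and the even
terms if $\delta=1$. For the box, the rule (\ref{rule}) gives
\begin{equation}
\mathcal N(l)=4\delta\,\big[l_\perp^2(\slashed l_\perp-\qp-m)
+(p\cdot l)\,\slashed z\,\slashed l_\perp(\slashed l_\perp-\qp)\big]\xi_3 .
\end{equation}
Collecting the terms, we find
\begin{equation}
T_{\rm Ioffe}=2f_\Lambda\big[m\Pi_3+\Pi_4\qp+\kappa\slashed z(\Pi_5+m\Pi_6\qp)\big](1-\gamma_5)\xi .
\end{equation}
The four amplitudes are again of the form (\ref{inv}), with the coefficients of
Table~\ref{tabI}.

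\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|}\hline
&$\Pi_3$&$\Pi_4$&$\Pi_5$&$\Pi_6$\\\hline
$\tau$&$1$&$1$&$0$&$0$\\
$\omega$&$4+12\delta$&$16-12\delta$&--&--\\
$n_S$&$4(m^2+\bar tk^2)$&$\sigma$&$0$&$0$\\
$n_V$&$4t\kappa y-2t\bar tq^2$&$4t^2\kappa y-2t\bar tq^2$&$0$&$0$\\
$n_U\ (\delta=0)$&$4t\kappa(X-ty)+2\bar tq^2$&$4tR_i\cdot K-2\bar tm^2$&$0$&$-2\bar t^{\,2}$\\
$n_U\ (\delta=1)$&$4tR_i\cdot K-2\bar tk^2$&$4t\kappa(X-ty-\bar tx_3)+2\bar tm^2$
&$2\bar t(tk^2-m^2)$&$0$\\
$n_B$&$2$&$2(t-\bar t)$&$2\bar t$&$0$\\
$n_B'$&$-2$&$-2t$&$2t$&$0$\\\hline
\end{tabular}
\caption{Coefficients in Eq.~(\ref{inv}) for the Ioffe-type current.}\label{tabI}
\end{table}

The structures $1$ and $\qp$, which are those used in Ref.~\cite{LHW}, yield
\begin{equation}
\lambda_{1c}M_c\Delta f_1=\lambda_{1c}M_c\Delta g_1=f_\Lambda\mathcal B[m\Delta\Pi_3],\qquad
\lambda_{1c}\Delta f_2=-\lambda_{1c}\Delta g_2=f_\Lambda\mathcal B[\Delta\Pi_4].
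\label{srI}
\end{equation}
Our tree term $\slashed p\chi$ contributes to $f_1$ and $f_2$ with equal signs, whereas
the corresponding $B_0$ terms printed in Ref.~\cite{LHW} have opposite signs. This
must be adjusted before the two results are combined.

The other two amplitudes allow one to remove a $\frac12^-$ state of mass $M^*$, as
proposed in Ref.~\cite{KKMW}. Write $T_{\rm Ioffe}=T_++\slashed zT_-$ with
$\slashed pT_\pm=0$. The residue of that state is
$(\slashed P'-M^*)\slashed z\psi=2\psi+\slashed z(\qp-M^*)\psi$ for some $\psi$ with
$\slashed p\psi=0$. It therefore cancels in $2T_-+(M^*-\qp)T_+$. The resulting sum
rules follow from (\ref{srI}) by the replacements
\begin{equation}
m\Pi_3\to\frac{mM^*\Pi_3-q^2\Pi_4+2\kappa\Pi_5}{M_c+M^*},\qquad
\Pi_4\to\frac{M^*\Pi_4-m\Pi_3+2m\kappa\Pi_6}{M_c+M^*}.
\end{equation}

Three limits test the finite parts of the two tables.

(i) For $m=0$ and $q\propto z$, current conservation requires the corrections to
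$\Pi_1$ and $\Pi_5$ to vanish for all $u$. The tables indeed give $S+V=0$, and they
give $U_i+B_i=0$ after the substitution
$(\alpha,1-\alpha-\beta)=\lambda(\alpha',\bar\alpha')$.

(ii) A single spectator with $\delta=1$, $X=1$ and color factor $C_F$ describes a
meson. Then $\Pi_3$ is the $B\to\pi$ correlation function, provided that $\Omega$ is
given its mesonic values, $d^2$ on the left and $(d-2)^2$ on the right. At $\mu=m$ and
to first order in the invariants, our one-loop term is
\begin{equation}
m^2\Delta\mathcal C_3=aC_F\,\frac{(2-13x_3)P'^2-(23-13x_3)q^2}{9m^2}+\dots
\end{equation}
This agrees with the expansion of the twist-2 kernel of Ref.~\cite{DKMMO}.

(iii) In the same mesonic case with $m=0$ and $Q^2=-q^2\to\infty$, the diagrams $U_i$
and $B_i$ each contribute $aC_F/(\bar x_3Q^2)$ to ${\rm Im}\,\mathcal C_1/\pi$. With
the asymptotic pion DA and the duality interval $4\pi^2f_\pi^2$ this gives
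$Q^2F_\pi=8\pi\alpha_sf_\pi^2$, as it should \cite{BKM}.

\section{Numerical analysis and the conclusion}\label{sec4}

\subsection{Moments at $q^2=0$}

At $q^2=0$ all Feynman parameter integrals can be done for the moments in $s=P'^2$. In
units $m=1$ we define
\begin{equation}
\Pi_1(s,0)=\sum_{N\ge1}\mathcal M_Ns^{N-1},\qquad
\Pi_2(s,0)=\sum_{N\ge1}\widetilde{\mathcal M}_Ns^{N-1}.
\end{equation}
They correspond to sum rules with the weight $(M_c^2/s)^N$ in place of the Borel
exponential. Let $e_j=(1+u)_j/j!$ and $\rho_j=(u)_j/j!$, where $(x)_j$ is the rising
factorial, and let $Q_j=\sum_{c=0}^je_cx_3^cX^{j-c}$. Now $K^2=ys$, and (\ref{hyp})
gives
\begin{equation}
\av{t^c}_0=\frac\pi{\sin\pi u}\sum_j\frac{\rho_je_{j+c}}{j+c+1}(ys)^j,\qquad
\av{t^c}_1=-\frac\pi{\sin\pi u}\sum_je_je_{j+c+1}(ys)^j .
\end{equation}
Since $y=\alpha X+(1-\alpha-\beta)x_3$, the remaining integrals are
\begin{equation}
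\int_0^1d\alpha\,\bar\alpha^uy^j\Big|_{\beta=0}=\frac{Q_j}{(j+1)e_{j+1}},\qquad
\int d\alpha\,d\beta\,(1-\alpha-\beta)^uy^j=\frac{Q_j}{(j+1)_2\,e_{j+2}} .
\end{equation}
Apart from the factor $\pi/\sin\pi u$, the diagrams contribute to $\mathcal M_N$ as
follows, with sums over $0\le j<N$:
\begin{align}
S&=x_3^N\sum_j\rho_j\Big[\frac{8(N-j)e_j}{j+1}-\frac{(4N-4j-2)e_{j+1}}{j+2}\Big],\qquad
V=-2x_3^N\sum_j\frac{e_j}{j+2}\Big[e_{j+1}+\frac{\rho_j}{j+1}\Big],\nonumber\\
U_i&=2\sum_jx_3^{N-1-j}\Big[\frac{e_jQ_{j+1}}{j+2}-\frac{Xe_jQ_j}{j+1}
+\frac{\delta x_3\rho_jQ_j}{(j+1)_2}\Big],\qquad
B_i=-\frac{2\delta e_{N-1}Q_N}{(N+1)_2}.
\end{align}
For $\widetilde{\mathcal M}_N$ we find in the same way
\begin{equation}
-V+U_i=2u\sum_je_j\Big\{\frac{x_3^Ne_{j+1}}{(j+2)_2}
+x_3^{N-1-j}\Big[\frac{(X-\delta x_3)Q_j}{(j+1)_2}-\frac{(1-\delta)Q_{j+1}}{(j+2)_2}\Big]\Big\}.
\end{equation}
These expressions are polynomials in $u$. For any DA, each moment therefore has at
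$\mu=m$
\begin{equation}
F(0,u)=C_Fe^{5u/3}\frac{\pi u}{\sin\pi u}\,W(u),\qquad
F(\epsilon,0)=C_FE(\epsilon)\,J(\epsilon),
\label{WJ}
\end{equation}
with a polynomial $W$ and a rational function $J$ determined by (\ref{residue}).

We now take $\varphi=120x_1x_2x_3$ at $\mu=m$, the shape used in Ref.~\cite{LHW}. The
ratio $v=x_3/X$ then has the distribution $6v\bar v$, independently of $X$, and the
tree-level moments are $\mathcal M_1=1/3$ and $\mathcal M_2=1/7$. Table~\ref{tabW}
gives $W$ and $J$. Its last two rows are the lowest Ioffe-type moments, which follow
from Table~\ref{tabI} at $\kappa=q^2=0$ and do not depend on the shape of the DA.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|}\hline
&Tree&$W(u)$&$J(\epsilon)$\\\hline
$3\mathcal M_1$&$1$&$-6+\frac{17}6u$&$-4(3-2\epsilon)w$\\
$7\mathcal M_2$&$1$&$-12+\frac{67}{24}u-\frac{25}{36}u^2+\frac{23}{24}u^3$&
$-8(3-2\epsilon)w-\frac{2\epsilon(9-2\epsilon)}{3(2-\epsilon)(3-\epsilon)(4-\epsilon)}$\\
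$3\widetilde{\mathcal M}_1$&$0$&$\frac43u+\frac16u^2$&$0$\\
$7\widetilde{\mathcal M}_2$&$0$&$\frac{35}{18}u+\frac{103}{72}u^2+\frac5{12}u^3+\frac1{24}u^4$&$0$\\
$\Pi_3(0,0)$&$1$&$-1$&$-2(1-2\epsilon)w$\\
$\Pi_4(0,0)$&$1$&$-4+\frac23u$&$-8/(2-\epsilon)$\\\hline
\end{tabular}
\caption{The functions in Eq.~(\ref{WJ}) for the lowest moments.}\label{tabW}
\end{table}

\subsection{Size of the corrections}

Let $F_{n0}$ and $F_{0n}$ be the Taylor coefficients of $F(\epsilon,0)/C_F$ and
$F(0,u)/C_F$. By (\ref{ren}) the correction to a moment is
\begin{equation}
aC_F\sum_{n\ge1}c_nb^{n-1},\qquad c_n=(n-1)!\,F_{0n}-\frac{(-1)^n}nF_{n0}.
\end{equation}
For example,
\begin{equation}
3\mathcal M_1=1-aC_F\Big[\frac{13}6+\Big(\frac{235}{36}+\pi^2\Big)b+\dots\Big].
\end{equation}
The pole at $u=1$ makes the sum ambiguous. We measure the ambiguity by the imaginary
part that this pole gives to the Borel integral, divided by $\pi$. It equals
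$(C_F/\beta_0)\,e^{5/3-1/b}\,|W(1)|$ and scales as $\Lambda_{\rm QCD}^2/m^2$, like a
twist-5 term. Table~\ref{tabN} evaluates these closed expressions for
$m=1.27$~GeV, $\alpha_s(m)=0.38$ and $\beta_0=9$.

\begin{table}[htb]
\begin{tabular}{|c|ccc|ccc|c|}\hline
&$c_1$&$c_2$&$c_3$&$O(\alpha_s)$&$O(\alpha_s^2\beta_0)$&$O(\alpha_s^3\beta_0^2)$&Ambiguity\\\hline
$3\mathcal M_1$&$-13/6$&$-16.40$&$-27.5$&$-0.087$&$-0.180$&$-0.082$&$0.06$\\
$7\mathcal M_2$&$-179/24$&$-38.38$&$-72.7$&$-0.301$&$-0.421$&$-0.217$&$0.18$\\
$3\widetilde{\mathcal M}_1$&$4/3$&$2.39$&$8.6$&$0.054$&$0.026$&$0.026$&$0.03$\\
$7\widetilde{\mathcal M}_2$&$35/18$&$4.67$&$17.4$&$0.078$&$0.051$&$0.052$&$0.08$\\
$\Pi_3(0,0)$&$1/2$&$-3.41$&$-7.9$&$0.020$&$-0.037$&$-0.024$&$0.02$\\
$\Pi_4(0,0)$&$-4/3$&$-12.86$&$-26.2$&$-0.054$&$-0.141$&$-0.078$&$0.07$\\\hline
\end{tabular}
\caption{Series coefficients and the corresponding terms at the charm scale.}
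\label{tabN}
\end{table}

For each of these moments with a nonzero tree term, the $\alpha_s^2\beta_0$ correction
exceeds the one-loop correction in magnitude. For $\mathcal M_1$ the one-loop term is
a quarter of the sum of the first three, and the third term is already close to the
ambiguity. For $\mathcal M_2$ the corrections nearly cancel the tree term, so with
this choice of mass and scale the expansion is not reliable.

The moments contain no continuum subtraction. At tree level the region
$s>10\,\mbox{GeV}^2$ supplies $6\%$ of $\mathcal M_1$, $2\%$ of $\mathcal M_2$ and
$19\%$ of $\Pi_{3,4}(0,0)$. The entries are thus results for the correlation function,
and only estimates for the form factors.

One such estimate is independent of $f_\Lambda$ and $f_{\Lambda_c}$. Use the
tree-level twist-3 value of $f_1+g_1$ and neglect the continuum. Then (\ref{srCZ})
gives at $q^2=0$, order by order,
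\begin{equation}
\frac{f_2-g_2}{f_1+g_1}\approx\frac{M_c}m\,\frac{\widetilde{\mathcal M}_N}{\mathcal M_N^{(0)}}=
\begin{cases}0.10+0.05+0.05+\dots,&N=1,\\0.14+0.09+0.09+\dots,&N=2.\end{cases}
\end{equation}
The central lattice parameters of Ref.~\cite{Meinel} correspond to
$f_1(0)\approx0.65$, $g_1(0)\approx0.58$, $f_2(0)\approx0.31$ and $g_2(0)\approx0$,
that is, to a ratio of about $0.25$. The tree-level CZ-type sum rules give zero. The
radiative terms have the right sign and the right order of magnitude.

\subsection{Consequences for the decay width}

At $q^2=0$ the differential rate is proportional to $f_1^2+g_1^2$. The $9\%$ error
quoted in Ref.~\cite{LHW} for the CZ-type width corresponds to about $4\%$ in the form
factors, which is smaller than each of the three corrections to $\mathcal M_1$. The
preference for the Ioffe-type current in that work also rested on a measured branching
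ratio of $2.0\%$, which has since been superseded \cite{BES}.

We do not quote a new width. Equations (\ref{srCZ}) and (\ref{srI}) determine the form
factors multiplied by $f_{\Lambda_c}$ or $\lambda_{1c}$. These couplings receive their
own corrections, which may compensate part of the effect. A new prediction needs them
to the same accuracy, together with a numerical continuum subtraction. We have also
not calculated the loop corrections at higher twist, or the terms with fewer powers of
$\beta_0$, which include hard two-gluon exchange.

In summary, we have extended the twist-3 part of the heavy-to-light baryon sum rules
from tree level to the full $O(\alpha_s)$ term and all orders in $\beta_0\alpha_s$. The
result, Eqs.~(\ref{master}), (\ref{ren}) and (\ref{residue}), is exact in the heavy
quark mass and in $q^2$. We have shown that it factorizes and that its first infrared
renormalon lies at $u=1$. For $\Lambda_c\to\Lambda\ell^+\nu$ it gives explicit sum
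rules with both currents and a nonzero $f_2-g_2$ with the CZ-type current. With a
change of mass and DAs, the same formulas apply to $\Lambda_b\to\Lambda$.

\end{document}
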